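# Non-monotonically Transformed Autoregressive Processes and a Surrogate Data Test Valid for Every Statistic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The null hypothesis of the surrogate data test for nonlinearity is a normal process observed through a static transform. Kugiumtzis' STAP algorithm aims to match the autocorrelation and amplitude distribution of such data even when the transform is not monotonic. We show that this match can leave a false rejection rate tending to one. We then construct surrogates that reproduce the entire distribution of a window of the data, so that the test has asymptotically correct level for every discriminating statistic. The construction applies to every measurable transform and has a finite-sample error bound. For piecewise regular transforms, including all polynomials, a record of length $n$ supports windows of length $o(n^{2/3}/\log^2 n)$. The exponent $2/3$ is optimal among generators that do not inspect the tested window. For a finite-valued transform of an ARMA process the admissible length is $o(n/\log^2 n)$. With a suitable statistic, the test detects every stationary ergodic process that is not a possibly noisy static transform of a normal process.

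---

The surrogate data test is a standard way to decide whether a scalar series $x_1,\dots,x_n$ calls for a nonlinear dynamical model. Its null hypothesis $\mathrm H_0$ is that $x_t=h(s_t)$, where $s$ is a stationary normal process and $h$ is an unknown function. A discriminating statistic $T$ is evaluated on the data and on $M$ artificial series, and $\mathrm H_0$ is rejected if the value on the data is extreme. The attraction of the method is that $T$ may be chosen freely. This freedom is justified only if, under $\mathrm H_0$, the surrogates are distributed like the data.

The amplitude adjusted Fourier transform [1] and its iterated version [2] were designed for invertible $h$, a restriction that Schreiber and Schmitz call severe [3]; see [4] for a later review. Kugiumtzis showed that a non-monotonic $h$ biases the autocorrelation of the surrogates [5]. His statically transformed autoregressive process (STAP) [6], like the simulation method of [7], fits a monotonic transform of a normal autoregressive (AR) process to the autocorrelation and amplitude distribution. The evidence for the level of the resulting test is numerical. Guarantees for arbitrary statistics are available for parametric null models [8,9] and for independent samples from given families [10]. Non-monotonic transforms of ARMA processes have been fitted within parametric families [11]. We know of no surrogate algorithm proved valid for arbitrary statistics when $h$ is an unknown non-monotonic function.

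In this paper we give such an algorithm. Like STAP, it uses an AR process, polynomial approximation and the ranks of the data, but it allows the fitted transform to fold. Theorem 1 bounds its error, Theorem 2 shows that its window length is essentially optimal, and Theorem 3 establishes its power.

Several tools are borrowed. Checking a model on data not used for the fit is the idea of prequential and holdout checks [12,13]. Bounding prediction error by code length follows Yang and Barron [14] and, for hidden Markov models, Han, Jiang and Wu [15]. The low complexity of Gaussian convolutions is familiar from mixture estimation [16]. The lower bound uses the usual random-sign perturbations and second moment calculation [17]. The main additional ingredient is a code for the ranks given the sorted values, which removes the unknown amplitude distribution from the problem.

Let $s$ have mean zero, unit variance, autocorrelation $\rho$ and spectrum $f(\omega)=\sum_\tau\rho(\tau)e^{-i\tau\omega}$. We assume, for a given $\lambda\in(0,1]$, that

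$$
\lambda\le f\le 1/\lambda,\qquad \sum_\tau\tau^2\rho(\tau)^2\le 1/\lambda. \tag{1}
$$

Every ARMA process without roots on the unit circle satisfies (1) for some $\lambda$. We also allow measurement noise, $x_t=h(s_t,\xi_t)$, with $h$ measurable and $\xi_t$ i.i.d. and independent of $s$. Constants $C,c>0$ depend only on $\lambda$ unless stated otherwise, and $n$ is larger than such a constant.

Fix $2\le m\le n/2$ and put $B=\lfloor n/(2m)\rfloor$. Window $j=1,\dots,B$ consists of the times $2(j-1)m+1,\dots,(2j-1)m$, so successive windows are separated by gaps of length $m$. Rank the $N=Bm\ge n/4$ values in the windows jointly, breaking ties at random. Let $R_j$ be the vector of ranks in window $j$. Let $D_j$ consist of the $N$ sorted values and $R_1,\dots,R_{j-1}$.

We call a generator *blind* if it draws a surrogate for $R_j$ from a law $Q_j$ depending only on $D_j$. It may use the amplitude distribution and the earlier windows, but it cannot copy the window under test. An observer who knew the true process would use $P_j$, the conditional law of $R_j$ given $D_j$. We measure the error in total variation and in relative entropy,

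$$
\delta=\frac1B\sum_j \mathrm E\,\mathrm{TV}(P_j,Q_j),\qquad
\kappa=\frac1B\sum_j \mathrm E\,\mathrm{KL}(P_j\|Q_j).
$$

Pinsker's inequality gives $\delta\le\sqrt{\kappa/2}$. We write $H$ for entropy and $I$ for mutual information, and use their standard properties [17]. In particular, for any event $\mathcal E$,

$$
P(\mathcal E)\le\frac{\mathrm{KL}(P\|Q)+\log2}{\log(1/Q(\mathcal E))}. \tag{2}
$$

To perform the test, choose $j$ uniformly and draw $M$ independent surrogates from $Q_j$. Reject if the value of $T$ on the true window is among the $\alpha(M+1)$ largest, where $\alpha(M+1)$ is an integer and ties are broken at random. The statistic may be any function of the window and $D_j$, for example the prediction error of a nonlinear model trained on the earlier windows. If the true window also had law $Q_j$, the rejection probability would be exactly $\alpha$. Hence

$$
|\Pr(\text{reject})-\alpha|\le\delta\qquad\text{for all }T,\ M,\ \alpha. \tag{3}
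$$

Conversely, for $M=1$ and $\alpha=1/2$, the indicator of the set where $P_j>Q_j$ gives rejection probability $(1+\delta)/2$. Thus $\delta\to0$ is necessary and sufficient for the level to be asymptotically correct uniformly over statistics.

One can also test all the windows. By the chain rule and convexity, the joint law of their $B$ decisions has relative entropy at most $B\kappa$ from independent Bernoulli($\alpha$) variables. Hoeffding's inequality and (2) then give

$$
\Pr(\text{fraction of rejected windows}\ge\alpha+d)\le\frac{\kappa+B^{-1}\log2}{2d^2},\qquad d>0. \tag{4}
$$

The idea of the algorithm is that $h$ need never be identified, because part of the normal process smooths it. Put $\sigma^2=\lambda/2$. By (1), we may represent $s_t$ as $y_t+\sigma e_t$, where $e$ is standard white normal noise and $y$ is an independent normal process with spectrum $f_y=f-\sigma^2$.

Let $F$ be the distribution function of $x_t$. With independent uniform tie-breakers $\eta_t$, set

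$$
v_t=F(x_t-)+\eta_t\,[F(x_t)-F(x_t-)].
$$

Then $v_t$ is uniform on $[0,1]$, $x_t=F^{-1}(v_t)$, and the ranks above are those of $v$. Given $y$, the $v_t$ are independent. Divide $[0,1]$ into intervals $I_1,\dots,I_q$, and let the *label* $a_t$ be the index of the interval containing $v_t$. The function

$$
\pi_a(y)=\Pr(a_t=a\mid y_t=y)
$$

is the convolution of a $[0,1]$-valued function with a normal density of variance $\sigma^2$. However irregular $h$ may be, $\pi_a$ is therefore close to a polynomial of low degree.

Accordingly, put $L=2\sqrt{\log n}$ and $k=\lceil60\lambda^{-1}\log n\rceil$. A *model* $\theta$ consists of integers $1\le p,q\le n$ and three further ingredients.

- A function $b(\omega)=b_0+2\sum_{\tau=1}^p b_\tau\cos\tau\omega$ with $\lambda/2\le b\le4/\lambda$, whose coefficients are multiples of $n^{-2}$. It defines a centred normal AR($p$) process $u$ with spectrum $1/b$.
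- Polynomials $g_1,\dots,g_q$ of degree less than $k$ in $y/L$, whose coefficients are multiples of $n^{-3}$ of modulus at most $n^{4/\lambda}$. They define label probabilities
$$
\hat\pi_a(y)\propto n^{-2}+\min\{1,\max\{0,g_a(y)\}\}.
$$
- A division of the ranks $1,\dots,N$ into $q$ consecutive *urns*, of sizes $n_1,\dots,n_q\ge0$.

Let $P_\theta$ be the law of $m$ labels obtained by generating $u$ and then drawing $a_t$ from $\hat\pi(u_t)$, independently for each $t$. Define a prior $\mu$ by choosing $p$ and $q$ uniformly, and then the other ingredients uniformly. Counting gives

$$
\log(1/\mu(\theta))\le C(p\log n+q\log^2n). \tag{5}
$$

We need one fact about centred normal vectors. If the eigenvalues of the covariance matrices $\Sigma,\Sigma'$ lie between fixed positive bounds, then

$$
\mathrm{KL}\big(\mathrm N(0,\Sigma)\,\|\,\mathrm N(0,\Sigma')\big)\le C\sum_{t,t'}(\Sigma_{tt'}-\Sigma'_{tt'})^2. \tag{6}
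$$

Indeed, the left side is $\frac12\sum_i(\nu_i-1-\log\nu_i)\le C\sum_i(\nu_i-1)^2$, where the $\nu_i$ are the eigenvalues of $\Sigma'^{-1/2}\Sigma\Sigma'^{-1/2}$. With $\Sigma'$ block diagonal, (6) bounds the mutual information of two blocks by the sum of their squared cross-covariances.

**Lemma.** *Let $\beta_\tau$ be the Fourier coefficients of $1/f_y$, and put $E_p=\sum_{\tau>p}\beta_\tau^2$. Then $E_p\le C/p^2$, and $E_p$ decays exponentially if $s$ is ARMA. For $C\le p\le n$ and any partition into $q\le n$ intervals, there are admissible $b,g_1,\dots,g_q$ with*

$$
\mathrm{KL}(y_1,\dots,y_m\,\|\,u_1,\dots,u_m)\le Cm(E_p+n^{-2}),\qquad
\mathrm E\,\mathrm{KL}\big(\pi(y_t)\|\hat\pi(y_t)\big)\le C/n.
$$

*Proof.* The function $1/f_y$ takes values in $[\lambda,2/\lambda]$ and has derivative $-f'/f_y^2$. Thus (1) gives $\sum\tau^2\beta_\tau^2\le C$, and $E_p\le C/p^2$. For ARMA processes $1/f_y$ is analytic, so the decay is exponential.

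Truncate the Fourier series of $1/f_y$ at order $p$ and round its coefficients. The uniform error is at most $Cp^{-1/2}+3/n$, so the resulting $b$ is admissible. The mean square of $f_y-1/b$ is at most $C(E_p+n^{-2})$. The first inequality follows from (6) and Parseval's identity.

The $i$th Hermite polynomial has normal mean square $i!$, so $|\pi_a^{(i)}|\le\sigma^{-i}\sqrt{i!}$. On $[-L,L]$, the Taylor polynomial of degree $k-1$ at zero therefore has error at most

$$
\frac{(L/\sigma)^k}{\sqrt{k!}}\le\Big(\frac{eL^2}{\sigma^2k}\Big)^{k/2}\le n^{-30}.
$$

Its coefficients in $y/L$ are bounded by $e^{L^2/(2\sigma^2)}=n^{4/\lambda}$. Rounding them towards zero gives an admissible $g_a$ with $|g_a-\pi_a|\le n^{-2}$ on $[-L,L]$.

On this interval the unnormalised weight of label $a$ lies between $\pi_a$ and $\pi_a+2n^{-2}$. Hence $\pi_a/\hat\pi_a\le1+2/n$, and the relative entropy is at most $2/n$. Elsewhere it is at most $\log(2n^3)$, and $\Pr(|y_t|>L)\le2n^{-2}$. ∎

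A surrogate for window $j$ is generated as follows.

1. For each model, label every rank by its urn. Let $\mathbf a_i$ be the resulting label sequence of window $i$, and let $k_{aj}$ count the ranks of urn $a$ used in windows $1,\dots,j-1$.
2. Draw a model with probability proportional to
$$
W_j(\theta)=\mu(\theta)\prod_{i<j}P_\theta(\mathbf a_i)\prod_{a=1}^q\frac{(n_a-k_{aj})!}{n_a!}.
$$
3. Generate a fresh stationary realisation $u_1,\dots,u_m$ of its AR process, and draw labels from $\hat\pi(u_t)$.
4. Replace each label by an unused rank from its urn, drawing uniformly without replacement. If some urn has too few unused ranks, instead draw all $m$ ranks independently, each from the whole urn of its label (or from $1,\dots,N$ if that urn is empty).
5. Replace the ranks by the corresponding data values.

Steps 2–5 are repeated independently for each surrogate. The only free parameters are $\lambda$ and $m$. The AR order and the number of urns are selected by the weights, and nothing about $h$ is supplied.

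The accuracy depends on the regularity of $h$. We say that a noise-free transform belongs to $\mathcal H_K$ if, for every $\ell\ge1$, there are at most $K$ disjoint intervals of total standard normal probability at least $1-e^{-\ell}$ with the following property. On each of them, either $h$ is constant, or $h$ is continuously differentiable, $h'\ne0$, and $\log|h'|$ has total variation at most $K\ell$.

Rectification, clipping and thresholding are of this kind. So is every polynomial of degree $d$, with $K$ depending only on $d$. To see this, remove the set $|s|>\sqrt{2\ell+4}$ and all points within $e^{-\ell}/(2d)$ of the real part of a zero $\zeta$ of $h'$. On each remaining interval, each term $\log|s-\zeta|$ has variation $O(\ell+\log d)$. Applying a further strictly increasing function to the data leaves the ranks, and hence $\kappa$, unchanged.

**Theorem 1.** *Assume (1). For $C\le p\le n$ and any partition into $q\le n$ intervals, the algorithm satisfies*

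$$
2\delta^2\le\kappa\le Cm\Big[\frac{p\log n+q\log^2n}{n}+I(v_t;y_t\mid a_t)+E_p+\sum_{\tau>m}\rho(\tau)^2\Big]. \tag{7}
$$

*In particular:*

*(i) For every measurable $h$, with or without noise, $\kappa\to0$ if $m\to\infty$ sufficiently slowly.*

*(ii) If $s$ is ARMA and $h$ is any measurable transform with at most $q\le n$ values, then $\kappa\le C'(qm\,n^{-1}\log^2n+e^{-c'm})$. The constants depend only on $\lambda$ and the ARMA process.*

*(iii) Uniformly over $h\in\mathcal H_K$, with $C$ now depending also on $K$,*

$$
\kappa\le C\big(m\,n^{-2/3}\log^2n+1/m\big).
$$

*Proof.* Let $\mathbf v=(\mathbf v_1,\dots,\mathbf v_B)$ collect the values of $v$ in the windows. Let $O$ be their sorted list and $R=(R_1,\dots,R_B)$. By convexity, conditioning on $O$ instead of the sorted $x$ values can only increase $\kappa$. The chain rule gives

$$
B\kappa\le-H(R\mid O)-\mathrm E\log\prod_jQ_j(R_j). \tag{8}
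$$

Put $Z_j=\sum_\theta W_j(\theta)$, so that $Z_1=1$. Under model $\theta$, steps 3–4 produce the actual $R_j$ with probability at least $W_{j+1}(\theta)/W_j(\theta)$. Therefore $Q_j(R_j)\ge Z_{j+1}/Z_j$.

Let $\theta^*$ have the $b$ and $g_a$ of the Lemma, with urn sizes $n_a$ equal to the numbers of entries of $\mathbf v$ in the intervals $I_a$. Its labels are then the true labels. Neither $\mu(\theta^*)$ nor $P_{\theta^*}$ depends on these random sizes. Telescoping gives

$$
\prod_jQ_j(R_j)\ge Z_{B+1}\ge\mu(\theta^*)\,\frac{\prod_jP_{\theta^*}(\mathbf a_j)}{\prod_an_a!}. \tag{9}
$$

Write $H_d$ for differential entropy. It is finite for $\mathbf v$, because by data processing $-H_d(\mathbf v)$ is at most the relative entropy of the underlying normal vector from white noise. Sorting is piecewise volume preserving, so $H_d(\mathbf v)=H_d(O)+H(R\mid O)$. The vector of counts has at most $(N+1)^q$ values. Given the counts, $O$ lies in a set of volume $\prod_a|I_a|^{n_a}/n_a!$. Consequently,

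$$
-H(R\mid O)\le-H_d(\mathbf v)+q\log(N+1)+\mathrm E\log\prod_a\frac{|I_a|^{n_a}}{n_a!}. \tag{10}
$$

Insert (9) and (10) into (8). The factorials cancel. In terms of the density $\hat p=P_{\theta^*}(\mathbf a)/\prod_t|I_{a_t}|$ on $[0,1]^m$, the result is

$$
B\kappa\le\log\frac1{\mu(\theta^*)}+q\log(N+1)+B\,\mathrm{KL}(\mathbf v_1\|\hat p)+\sum_jI(\mathbf v_j;\mathbf v_1,\dots,\mathbf v_{j-1}).
$$

By data processing and (6), each mutual information is at most $Cm\sum_{\tau>m}\rho(\tau)^2$. To bound the relative entropy, adjoin $y$ to the true process and $u$ to the model. Under both laws, $v_t$ given its label is uniform on its interval, so the chain rule gives

$$
\mathrm{KL}(\mathbf v_1\|\hat p)\le\mathrm{KL}(y_1,\dots,y_m\|u_1,\dots,u_m)+m\,\mathrm E\,\mathrm{KL}(\pi\|\hat\pi)+m\,I(v_t;y_t\mid a_t).
$$

The Lemma, (5) and $B\ge n/(4m)$ now prove (7). We drop the time index for the rest of the proof.

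For (i), note that $I(v;y)\le I(s;y)=\log(1/\sigma)<\infty$. Along dyadic partitions $I(a;y)$ increases to $I(v;y)$, so $I(v;y\mid a)\to0$. Taking $p$ and $q$ of order $\sqrt n$ gives $\kappa\le m\,o(1)+C/m$, where the $o(1)$ does not depend on $m$.

For (ii), use one interval for each value of $x$. Given its label, $v$ then depends only on the tie-breaker, so $I(v;y\mid a)=0$. Take $p$ to be a sufficiently large multiple of $\log n$.

For (iii), take the intervals in the definition of $\mathcal H_K$ for $\ell=4\log n$ and intersect them with $|s|\le\sqrt{8\log n}$. Call the resulting intervals *branches*. The event $\mathcal E$ that $s$ lies in no branch has probability at most $3n^{-4}$.

Let $\epsilon=n^{-1/3}\log n$. Subdivide each nonconstant branch into $O(\epsilon^{-1}\log n)$ pieces on which each of $s$, $s^2/2$ and $\log|h'(s)|$ varies by at most $\epsilon$. Mark on the $x$ axis the limits of $h$ at the ends of these pieces, and its values on the constant branches. Use as cells the marked points and the open intervals between them. They induce a partition for $v$ with $q\le Cn^{1/3}$. We have

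$$
I(v;y\mid a)\le H(1_{\mathcal E})+\Pr(\mathcal E)\,I(s;y\mid\mathcal E)+I(v;y\mid a,\mathcal E^c).
$$

Given $s$, the variable $y$ is normal with mean $(1-\sigma^2)s$ and variance $\sigma^2(1-\sigma^2)$. Comparing this law with the marginal law of $y$ bounds the second term by $C\,\mathrm E[1_{\mathcal E}(1+s^2)]$. So the first two terms are $O(n^{-2})$.

A one-point cell contributes nothing to the third term. For an open cell, the image of each branch either covers it or misses it. Given $x$ in the cell and $\mathcal E^c$, the variable $s$ equals the preimage $s_i(x)$ on a covering branch $i$ with probability proportional to

$$
e^{-s_i(x)^2/2}\big/|h'(s_i(x))|.
$$

Between two points of the cell, these probabilities change by factors $1+O(\epsilon)$, and each $s_i$ moves by at most $\epsilon$. The two conditional laws of the pair (branch, $y$) therefore have relative entropy $O(\epsilon^2)$. Mutual information is at most the mean relative entropy from any fixed law, so the third term is $O(\epsilon^2)$. Taking $p=\lceil n^{1/3}\rceil$ in (7) proves (iii). ∎

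By (3), the level is thus asymptotically correct, uniformly over $\mathcal H_K$ and over all statistics, when $m\to\infty$ and $m=o(n^{2/3}/\log^2n)$. No blind generator can improve the exponent, even if it is told the spectrum and the amplitude distribution.

**Theorem 2.** *Let $s$ be the AR(1) process with coefficient $r=0.8$. There is a $K$ with the following property. If $m/n^{2/3}\to\infty$, then for all large $n$ every blind generator has $\delta\ge1/3$ for some $h\in\mathcal H_K$. This $h$ has a single turning point and gives uniformly distributed $x_t$.*

*Proof.* We construct a family of transforms indexed by signs. The true signs leave a visible trace in the tested window, but signs guessed from $D_j$ do not.

Let $\Phi$ be the standard normal distribution function and $w_0=1-\Phi(1)$. Given a continuous $w:[0,1]\to(0,1)$ with mean $w_0$, define $h$ by $h(s_\pm(v))=v$, where

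$$
\Phi(s_+(v))=\Phi(1)+\int_0^vw,\qquad \Phi(s_-(v))=\Phi(1)-\int_0^v(1-w).
$$

Then $x_t=v_t$ is uniform and $\Pr(s_t>1\mid v_t=v)=w(v)$. Fix $v_*>0$ so small that $r\,s_+(2v_*)<s_-(2v_*)$ when $w\equiv w_0$.

Divide $[v_*,2v_*]$ into $q$ equal cells $I_a$. Let $\psi_a$ be one period of a unit sine wave on $I_a$ and zero elsewhere. For $\gamma\in\{-1,1\}^q$, put

$$
w=w_0+\epsilon\psi_\gamma,\qquad\psi_\gamma=\sum_a\gamma_a\psi_a,\qquad q=\lceil(\Lambda^4n)^{1/3}\rceil,\qquad\epsilon=\Lambda/q.
$$

Here $\Lambda$ is a large constant, on which $C,c,c_0$ below do not depend. Note that $m/q^2\to\infty$.

On the two branches, $|h'|$ equals $\Phi'/w$ and $\Phi'/(1-w)$, and $w$ has total variation $4\Lambda$. So for large $n$ all these transforms lie in $\mathcal H_K$, with $K=K(\Lambda)$. The $2q$ preimage intervals of the cells have length at most $C/q$ and do not depend on $\gamma$. Outside them, $h$ does not depend on $\gamma$ either.

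Number the times in a window $1,\dots,m$, and let $\chi_t=1\{v_{t+1}<v_*\}$. Let $\bar\chi_a$ be the mean of $\chi_t$ over the $m_a$ times $t<m$ with $v_t\in I_a$. Define

$$
T_\gamma=\sum_a\gamma_a\sum_{t<m}\psi_a(v_t)(\chi_t-\bar\chi_a),
$$

omitting cells with $m_a=0$.

*Step 1: for the true signs, $T_\gamma\ge c_0m\epsilon$ with probability tending to one.* First replace $\bar\chi_a$ by $\chi_a^0=\mathrm E[\chi_t\mid v_t\in I_a]$. With $G(s)=\Pr(\chi_t=1\mid s_t=s)$, the mean contribution of one time step is

$$
\int\psi_\gamma\,[w_0G(s_+)+(1-w_0)G(s_-)]\,dv+\epsilon\int\psi_\gamma^2\,[G(s_+)-G(s_-)]\,dv.
$$

The first integral is at most $C/q$ in modulus, since the bracket is Lipschitz on $[v_*,2v_*]$ and each $\psi_a$ has mean zero. The function $G(s)$ is the probability that a normal variable of mean $rs$ falls in $(s_-(v_*),s_+(v_*))$. By the choice of $v_*$, it is strictly increasing for $s\le s_+(2v_*)$. The second term is therefore at least $c\epsilon$. For large $\Lambda$, the total is at least $2c_0\epsilon$ with $c_0>0$.

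For the AR(1) process, conditional expectation over $\tau$ steps contracts centred functions in $L^2$ by $r^\tau$, by Mehler's formula. Hence

$$
\mathrm{Var}\sum_{t<m}g(s_t,s_{t+1})\le Cm\,\mathrm Eg^2. \tag{11}
$$

The modified statistic thus has variance $O(m)=o(m^2\epsilon^2)$.

It differs from $T_\gamma$ by $\sum_a\gamma_aX_a\Psi_a/m_a$, where $X_a=\sum_t1\{v_t\in I_a\}(\chi_t-\chi_a^0)$ and $\Psi_a=\sum_t\psi_a(v_t)$. Both $X_a$ and $\Psi_a$ are centred. By (11), they and $m_a$ have variance $O(m/q)$. With probability $1-O(q^2/m)$, all $m_a$ exceed $cm/q$. On this event the difference has mean modulus $O(q)=o(m\epsilon)$. This proves Step 1, uniformly in $\gamma$.

*Step 2: averaging over the signs hides the perturbation.* Let $\bar P$ be the law of $\mathbf v$ when $\gamma$ is uniformly random. Let $P^0$ be obtained by redrawing every value that lies in a cell, independently and uniformly in that cell. We claim that

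$$
\mathrm{KL}(\bar P\|P^0)\le Cn\epsilon^2/\Lambda^2. \tag{12}
$$

Let the *position* of $s_t$ be the preimage interval containing it, or $s_t$ itself if there is none. Let $\mathbf s$ be the vector of the $s_t$ in the windows, and $\Sigma$ its covariance matrix. Form $\mathbf s'$ by redrawing each entry independently from the standard normal law restricted to its position.

Given all positions, the density of $\mathbf s$ relative to $\mathbf s'$ is proportional to $\exp(-\mathbf s^{\mathsf T}A\mathbf s/2)$, where $A=\Sigma^{-1}-\mathrm{Id}$ has bounded norm. The symmetrised relative entropy, averaged over positions, is thus $\frac12\mathrm E[\mathbf s'^{\mathsf T}A\mathbf s'-\mathbf s^{\mathsf T}A\mathbf s]$.

Write $s_t=\bar s_t+d_t$ and $s'_t=\bar s_t+d'_t$, where $\bar s_t$ is the mean of $s_t$ given its own position. Then $\mathrm E\,\bar{\mathbf s}^{\mathsf T}A\mathbf d'=0$. Normal regression gives $\mathrm E\,s_{t'}d_t=\rho(t-t')\,\mathrm Ed_t^2$, so $\mathrm E\,\mathbf s^{\mathsf T}A\mathbf d=\mathrm{tr}(\mathrm{Id}-\Sigma)\,\mathrm Ed_t^2=0$. The symmetrised relative entropy therefore equals

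$$
\tfrac12\mathrm E[\mathbf d'^{\mathsf T}A\mathbf d'+\mathbf d^{\mathsf T}A\mathbf d]\le Cn/q^2. \tag{13}
$$

Let $P'$ be the law of $h(\mathbf s')$ with $\gamma$ random. Given the positions and $\gamma$, its $n_a$ values in cell $a$ are independent. Their densities relative to the uniform law are $1+\epsilon\gamma_ac_t\psi_a$, where $c_t$ is $1/w_0$ or $-1/(1-w_0)$ according to the branch. The signs are independent across cells. Thus, given the positions,

$$
\mathrm E_{P^0}\Big(\frac{dP'}{dP^0}\Big)^2=\prod_a\frac12\sum_{\pm}\prod_{t:\,v_t\in I_a}\Big(1\pm\frac{\epsilon^2c_t^2}2\Big)\le\prod_a\cosh(C\epsilon^2n_a)\le\exp\Big(C\epsilon^4\sum_an_a^2\Big).
$$

The Donsker–Varadhan inequality, applied to $\log(dP'/dP^0)$, gives

$$
\mathrm{KL}(\bar P\|P^0)\le2\,\mathrm{KL}(\bar P\|P')+\log\mathrm E_{P^0}(dP'/dP^0)^2.
$$

Use this conditionally on the positions and then average. Data processing, (13) and the bound $\mathrm En_a^2\le Cn^2/q^2$ from (11) give $\mathrm{KL}(\bar P\|P^0)\le C(n/q^2+n^2\epsilon^4/q)$. Since $n\epsilon^2/q\le\Lambda^{-2}$, this proves (12).

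*Step 3: guessed signs give a small statistic.* Draw $\gamma'$ from the posterior law of $\gamma$ given $D_j$, using independent randomness. Use the same rule to generate $\gamma'$ under $P^0$. Let $\mathcal L$ record the cell of every entry of $\mathbf v$, or its value if it lies in no cell. It determines all the $\chi_t$.

Under $P^0$, condition on $\mathcal L$, $D_j$ and $\gamma'$. Condition also, for each cell, on the set of its values occurring at times $t<m$ of window $j$. These values are then arranged uniformly, independently across cells. Each inner sum in $T_{\gamma'}$ is a centred sum of at most $m_a$ draws without replacement from numbers in $[-1,1]$. By Hoeffding [18, Theorems 2 and 4], its moment generating function at $z$ is at most $e^{m_az^2/2}$. Hence

$$
P^0(T_{\gamma'}\ge c_0m\epsilon\mid\mathcal L,D_j)\le e^{-c_0^2m\epsilon^2/2}.
$$

By the chain rule and (12), the relative entropy between the two conditional laws of $R_j$ given $(\mathcal L,D_j)$ has mean at most $Cm\epsilon^2/\Lambda^2$, on average over $j$. Now (2) shows that, under $\bar P$ and for uniform $j$,

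$$
\Pr(T_{\gamma'}\ge c_0m\epsilon)\le C/\Lambda^2+o(1).
$$

On a blind surrogate, however, $T_\gamma$ and $T_{\gamma'}$ have the same law, because given $D_j$ the surrogate is independent of both sign vectors. Let $\bar\delta$ be the average of $\delta$ over $\gamma$. Replacing the true window by the surrogate changes either probability by at most $\bar\delta$. With Step 1, this yields $2\bar\delta\ge1-C/\Lambda^2-o(1)$. Taking $\Lambda$ large completes the proof. ∎

We turn to power. Let $\mathcal N$ be the set of laws of all processes $h(u_t,\xi_t)$, where $u$ is centred, stationary and normal with spectrum in $[\lambda/4,2/\lambda]$, and $\xi$ is independent i.i.d. noise. Fix continuous functions $G_1,G_2,\dots$, bounded by one, whose expectations determine weak convergence of stationary laws. By repeating functions if necessary, arrange that $G_i$ depends on $i$ consecutive values. Write $\bar G_i$ for its time average in a window, and define

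$$
T^*=\inf_{P\in\mathcal N}\sum_{i\le m/2}2^{-i}\,|\bar G_i-\mathrm E_PG_i|.
$$

**Theorem 3.** *Let $x$ be stationary and ergodic, with law outside $\mathcal N$. Fix $M$ and $\alpha\ge1/(M+1)$. If $m\to\infty$, the test with statistic $T^*$ rejects with probability tending to one.*

*Proof.* We first show that $\mathcal N$ is weakly closed. From a convergent sequence in $\mathcal N$, extract a subsequence along which the spectra converge weak-$*$ in $L^\infty$ and the laws of $(u_0,x_0)$ converge weakly. The limiting spectrum obeys the same bounds, and the finite-dimensional normal densities converge in $L^1$.

For bounded continuous $g$, the functions $\mathrm E[g(x_0)\mid u_0=\cdot\,]$ converge weak-$*$ to the corresponding function for the limiting pair. So do products of such functions in distinct variables. Hence all expectations $\mathrm E\prod_tg_t(x_t)$ converge to those of the process built from the limiting spectrum and the limiting conditional law. That process is in $\mathcal N$. By closedness and the ergodic theorem, $T^*$ on the true window converges in probability to a positive constant.

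It remains to show that $T^*\to0$ on the surrogates. By (6) and Pinsker's inequality, under any law in $\mathcal N$ two values of $G_i$ at lag $\tau\ge i$ have covariance at most $C_i\sum_{|l|<i}|\mathrm{Cov}(u_0,u_{\tau+l})|$ in modulus. The covariances of $u$ have bounded sum of squares. Thus, uniformly on $\mathcal N$,

$$
\mathrm{Var}\,\bar G_i\le C_i/\sqrt m. \tag{14}
$$

This argument needs only boundedness and measurability of $G_i$.

Condition on the data, on $j$ and on the selected model. When the exceptional rule of step 4 applies, the surrogate coincides with a realisation of a fixed law in $\mathcal N$, so (14) suffices.

Otherwise, compare it with the process that draws from the unused ranks *with* replacement, with an arbitrary convention for exhausted urns. This process is also in $\mathcal N$. Let $\nu(a)$ count the occurrences of label $a$ in the surrogate, so that urn $a$ has at least $\nu(a)$ unused ranks. Given the labels, the two sampling schemes differ on any set of times by total variation at most

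$$
\sum_{t\ne t'}\frac{1\{a_t=a_{t'}\}}{\nu(a_t)},
$$

where the sum is over pairs in that set.

Apply this to each pair of blocks of length $i$ in the expansion of the squared deviation of $\bar G_i$ from its mean under the comparison process. After averaging over the blocks, pairs with one time from each block contribute at most $C_i/m$. Pairs within a block contribute at most

$$
C_i\sum_{0<\tau<i}\frac1m\sum_t\frac{1\{a_t=a_{t+\tau}\}}{\nu(a_t)}.
$$

There are at most $\sqrt m$ labels of probability at least $m^{-1/2}$, and together they contribute at most $C_i/\sqrt m$. The event that $a_t$ and $a_{t+\tau}$ are the same rarer label would have probability at most $m^{-1/2}$ under independence. Since $I(a_t;a_{t+\tau})\le C$ by (6), inequality (2) bounds its actual probability by $C/\log m$. So in this case too, every $\bar G_i$ concentrates at its mean under one law in $\mathcal N$. Therefore $T^*\to0$ in probability. ∎

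We can now compare the algorithms analytically on the three synthetic systems of [6]. The first two are the cube and the square of an AR(1) process with coefficient $r=0.8$. Both transforms are polynomials. By Theorem 1(iii), the level error of the present test is $O(m^{1/2}n^{-1/3}\log n+m^{-1/2})$ for every statistic, including the Volterra fits used in [6]. The same bound holds in total variation for the joint distribution of the amplitude histogram and all sample autocorrelations of the window.

For the square, STAP fails however well it matches the autocorrelation. Let $s_*$ be the turning point in standardised units. Preimages of small values are short intervals around $s_*$, so

$$
\lim_{v\downarrow0}\frac{\Pr(v_t\le v,\ v_{t+1}\le v)}{v^2}=\frac{\exp[r s_*^2/(1+r)]}{\sqrt{1-r^2}}\in(1,\infty).
$$

For a normal copula with correlation $r'\le0$, this ratio is at most one. For $r'>0$ and $z=\Phi^{-1}(v)$, it is at least $\Phi\big(z\sqrt{(1-r')/(1+r')}\big)/\Phi(z)$, which diverges. The lag-one copula of the square is therefore at positive uniform distance from the compact family of normal copulas.

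Take as statistic the distance of the empirical lag-one copula from that family. On the data it has a positive limit. A STAP surrogate has the ranks of a normal AR series. Provided the fitted spectra stay between fixed positive bounds, (14), applied to indicators on a finite grid of quantiles, shows that its statistic tends to zero. STAP then rejects this true null hypothesis with probability tending to one, on growing windows as well as on the full series.

The third system is a chaotic flow. Every law in $\mathcal N$ has finite-dimensional distributions absolutely continuous with respect to the product of their marginals. A series with continuous amplitude distribution that obeys a relation $x_{t+d}=g(x_t,\dots,x_{t+d-1})$ is therefore outside $\mathcal N$. Theorem 3 applies to every ergodic series of this kind, and so to a sampled flow whenever it has these properties. It also applies to every ergodic series that is not time reversible.

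In summary, surrogates for a non-monotonic static transform can reproduce the whole distribution of a data window without identifying the transform. The test then has asymptotically correct level for every statistic, and with the statistic $T^*$ it detects every ergodic process outside $\mathcal N$. For piecewise regular transforms, the longest window available to a blind generator is $n^{2/3}$, up to a factor $\log^2n$.

Two limitations remain. First, the guarantee concerns windows, which can be combined through (4). Theorem 2 shows that this restriction is necessary for blind generators, but it does not cover generators constrained by the tested data. Second, step 2 ranges over a finite but exponentially large set of models. The theorems assume exact sampling, and we claim no efficient implementation and report no simulations.
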